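\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathcal P}
\newcommand{\JMV}{\mathcal{JMV}}
\newcommand{\AW}{\mathcal{AW}}
\newcommand{\AN}{\mathcal{AA}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{An Elementary Construction of Rossman's\\ Dihedral Minimal Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of Rossman's existence and classification theorems for
minimal surfaces with catenoid ends and symmetry $D_n\times\Z_2$. All five of
his families, including the prismoids of genus $n-1$, come from one formula
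for the Weierstrass data.

In genus zero the periods are residues. In higher genus one further period
remains, and a single integration by parts shows that it changes sign.
\end{abstract}

\section{Introduction}

Many minimal surfaces with catenoid ends are modelled on a regular polygon or
polyhedron. Examples are the $n$-oids of Jorge and Meeks \cite{JoMe}, the
genus-zero surfaces of Xu \cite{Xu} and Kato \cite{Kat}, and the surfaces with
handles of Berglund and Rossman \cite{BeRo}. Rossman \cite{Ro} constructed
five families with the symmetry of a prism, and showed that in genus zero,
with at most $2n+1$ ends, the $n$-oid is the only other type.

His construction conjugates solutions of noncompact Plateau problems. It uses
existence theorems of Nitsche and Meeks--Yau, curvature estimates for stable
surfaces, an analysis of the ends of a limit surface, and barriers designed for
the individual families. Here we obtain all six of his theorems from the
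Weierstrass representation and calculus.

The main issue is the period problem. Three of the families are written in
coordinates in which there is nothing to solve. For the prismoids, the period
at the ends gives one monotone equation. The period around the handles is then
an integral over a half-circle, whose sign we find at both extremes of the
remaining parameter.

Fix $n\ge2$. Let $G=D_n\times\Z_2\subset O(3)$ be generated by the rotation $r$
through $2\pi/n$ about the $x_3$-axis and the reflections $\tau$ in $\{x_2=0\}$
and $\sigma$ in $\{x_3=0\}$. By a \emph{symmetric surface} we mean a complete
connected oriented minimal immersion into $\R^3$, of finite total curvature and
with catenoid ends, that is equivariant for an action of $G$ on its domain.
Apart from a few explicit parameter values, $G$ is the full symmetry group of
the surfaces we construct; see the remark in Section~4. We keep the names and
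the numbering of \cite{Ro}. The subscript is the genus, and the first argument
is the number of ends.

\begin{theorem}
\textsf{(Prismoids)}
For every $\theta\in(0,\pi/2)$ there is a symmetric surface $\PP_0(2n,\theta)$
of genus zero with $2n$ ends, whose normals all make the angle $\theta$ with the
horizontal.
\end{theorem}

\begin{theorem}
\textsf{(Prismoids of higher genus)}
For every $\theta\in(0,\pi/2)$ there is a symmetric surface
$\PP_{n-1}(2n,\theta)$ of genus $n-1$ with $2n$ ends, whose normals all make the
angle $\theta$ with the horizontal.
\end{theorem}

\begin{theorem}
\textsf{(Two added vertical ends)}
For every $w>0$ there is a symmetric surface $\JMV_0(n+2,w)$ of genus zero whose
ends are as follows:
\begin{enumerate}
\item[1)] $n$ ends of weight one, with horizontal normals at the $n$-th roots of
unity;
\item[2)] two ends of weight $w$, with opposite vertical normals.
\end{enumerate}
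\end{theorem}

\begin{theorem}
\textsf{(Alternating weights)}
For every $w>0$ there is a symmetric surface $\AW_0(2n,w)$ of genus zero with
$2n$ ends such that
\begin{enumerate}
\item[1)] their normals are horizontal and lie at the $2n$-th roots of unity;
\item[2)] their weights are alternately $1$ and $w$.
\end{enumerate}
\end{theorem}

\begin{theorem}
\textsf{(Alternating angles)}
For every $\theta\in(0,\pi/n)$ there is a symmetric surface $\AN_0(2n,\theta)$
of genus zero with $2n$ ends such that
\begin{enumerate}
\item[1)] they have weight one and horizontal normals;
\item[2)] the angles between consecutive normals are alternately $\theta$ and
$2\pi/n-\theta$.
\end{enumerate}
\end{theorem}

\begin{theorem}
\textsf{(Classification)}
Up to similarity, a symmetric surface of genus zero with at most $2n+1$ ends is
the catenoid, or the Jorge--Meeks $n$-oid, or of type $\PP_0$, $\JMV_0$, $\AW_0$
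or $\AN_0$. In the last four cases its Weierstrass data are those of the
corresponding row of the table in Subsection~2.3, for some real values of the
parameters (with $\alpha=1$ in the first row).
\end{theorem}

As in \cite{Ro}, the parameters in Theorem~1.6 are not confined to the ranges
used for existence. The argument there determines the arrangement of the ends,
and ours also gives the Weierstrass data. Theorem~1.3 is proved in \cite{Ro}
for large $w$.

We claim no new surfaces. Explicit data in genus zero are found in Karcher's
notes \cite{Ka} (the symmetric and skew $4$-noids) and in \cite{Xu} and
\cite{Kat}. Our data for Theorem~1.3 are, up to a change of coordinate, the
known ones displayed in \cite{Fu}. Kato, Umehara and Yamada \cite{KUY} reduce
the general genus-zero problem to a system of algebraic equations, and note that
it yields Rossman's genus-zero examples. In genus one, which for Theorem~1.2 is
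the case $n=2$, there are related constructions by Mazet \cite{Ma} and, with
elliptic functions, by Kato and Muroya \cite{KaMu}. For general $n$ we know of
no earlier proof of Theorem~1.2 except Rossman's.

Three ideas are borrowed. Reading off the data from their zeros, poles and
symmetries is the method of \cite{Ka} and \cite{HoKa}. Using the genus-zero
surface as one extreme of an intermediate value argument comes from \cite{BeRo}
and \cite{Ro}. The parity argument in the proof of Theorem~1.6 is adapted from
one in \cite{Ro}.

\section{Preliminaries}

The first two subsections recall the standard facts that we use; see \cite{Os},
\cite{JoMe}, \cite{Scn}, \cite{HoKa}.

\subsection{The Weierstrass representation}

A complete oriented minimal surface of finite total curvature is parametrized by
a compact Riemann surface $\Sigma$ minus a finite set $E$, in the form
\[
X=\Re\int\Phi,\qquad
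\Phi=\Bigl(\tfrac12(g^{-1}-g),\ \tfrac i2(g^{-1}+g),\ 1\Bigr)\,dh .
\]
The function $g$ and the $1$-form $dh$ are meromorphic on $\Sigma$, and $g$ is
the stereographic projection of the unit normal $N$. The horizontal part of $X$
satisfies
\begin{equation}\label{hor}
d(x_1+ix_2)=\tfrac12\bigl(\,\overline{g^{-1}dh}-g\,dh\bigr).
\end{equation}
Conversely, such data define a minimal immersion of $\Sigma\setminus E$ of finite
total curvature if $\Phi$ has no zeros or poles there and $\Re\Phi$ has no
periods. On the sphere, the last condition says that all residues of $\Phi$ are
real.

\subsection{Ends and weights}

A point $p\in E$ is a catenoid end exactly when $\Phi$ has a pole of order two
at $p$ with real nonzero residue. The flux vector of the end is then
$-2\pi\Res_p\Phi$. It is parallel to $N(p)$, and its length is the
\emph{weight}. Since we may rescale $X$, only ratios of weights matter. Thus,
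when all ends are catenoid ends, the conditions on the orders are
\begin{equation}\label{ord}
\ord_p dh=|\ord_p g|\quad(p\notin E),\qquad
\ord_p dh=|\ord_p g|-2\quad(p\in E).
\end{equation}
Summing over $p$ gives $\deg g=|E|-1$ in genus zero.

\subsection{Lemmas}

Put $k=1-1/n\in[\frac12,1)$, and for real $a$ put $B_a(z)=(z-a)/(1-az)$. Note
that $B_a(1/z)=1/B_a(z)$ and $B_{-1}=1$. Our data are
\begin{equation}\label{data}
\Sigma:\ \zeta^n=R(z),\qquad g=\zeta^mB_c(z),\qquad
dh=\frac{(z-c)(1-cz)}{D(z)}\,dz,
\end{equation}
with the following choices.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|c|c|c|l}
 & R & m & D & E\text{ lies over} & \text{parameters}\\ \hline
\PP & B_{-\alpha}/B_{-\beta} & n-1 & z^2 & 0,\infty
    & 0<c<1,\ \ 0<\beta<\alpha\le1\\
\JMV & 1/z & 1 & z(z-1)^2 & 0,1,\infty & 0<c<1\\
\AW & B_b & n-1 & (z^2-1)^2 & \pm1 & c=0,\ \ -1<b<1\\
\AN & B_b & n-1 & (z^2+1)^2 & \pm i & c=0,\ \ -1<b<1
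\end{array}
\]

\begin{lemma}\label{sym}
The genus of $\Sigma$ is $n-1$ in row $\PP$ with $\alpha<1$, and zero otherwise.
In every row \eqref{ord} holds, and $G$ acts on $\Sigma$ so that
$\gamma^*\Re\Phi=\gamma\Re\Phi$ for $\gamma\in G$. If $X$ is single-valued, it is
equivariant after a translation.
\end{lemma}

\begin{proof}
The covering $z$ is totally branched over the zeros and poles of $R$, which are
simple. There are four of them in row $\PP$ with $\alpha<1$, and two otherwise.
The Riemann--Hurwitz formula gives the genus.

In the rows with $m=n-1$ in the table, the form $dh$ on the $z$-sphere has double
poles below $E$, and simple zeros at the zero and the pole of $B_c$. Lifting to
$\Sigma$ contributes an extra zero of order $n-1$ at each branch point, which
matches the factor $\zeta^{n-1}$ of $g$. (If $b=0$, then
$\ord dh=|\ord g|=2n-1$ there.) Row $\JMV$ differs only at the branch points,
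where $dh$ has simple poles and $|\ord g|=1$. This proves \eqref{ord}.

Since $R(1/z)=1/R(z)$ and $z^4D(1/z)=D(z)$, the three maps
\[
(z,\zeta)\longmapsto (z,e^{2\pi i/n}\zeta),\quad (\bar z,\bar\zeta),\quad
(1/\bar z,1/\bar\zeta)
\]
preserve $\Sigma$ and pull $(g,dh)$ back to $(e^{\pm2\pi i/n}g,dh)$,
$(\bar g,\overline{dh})$ and $(1/\bar g,-\overline{dh})$. They generate a copy
of $G$, and by \eqref{hor} they act on $\Re\Phi$ as $r^{\pm1}$, $\tau$ and
$\sigma$. So a single-valued $X$ is equivariant for an affine action of $G$ with
these linear parts. This action fixes the centre of mass of any orbit, which we
take as the origin.
\end{proof}

\begin{lemma}\label{end}
Suppose that $|g(p)|=1$ and that $dh=\bigl(A(z-p)^{-2}+O(1)\bigr)dz$ in a local
coordinate. If $\kappa=Ag'(p)/g(p)$ is real and nonzero, then $p$ is a catenoid
end with flux vector $2\pi\kappa N(p)$.
\end{lemma}

\begin{proof}
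The residues of $g\,dh$, $g^{-1}dh$ and $dh$ are $\kappa g(p)$,
$-\kappa\overline{g(p)}$ and $0$. Hence
$\Res_p\Phi=-\kappa(\Re g(p),\Im g(p),0)=-\kappa N(p)$.
\end{proof}

\section{The Jorge--Meeks surface}

The $n$-oid of \cite{JoMe} shows the method in its simplest form. Take
$z=\zeta^n$, $g=\zeta^{n-1}$ and $dh=dz/(z-1)^2$. Then \eqref{ord} holds with
$E=\{\zeta^n=1\}$, and Lemma~\ref{end} applies at each end with $A=1$ and
$\kappa=k$. All residues are real, so $X$ is single-valued. It has $n$ ends of
equal weight, and the symmetries are the three maps in the proof of
Lemma~\ref{sym}.

In the same way, to construct a genus-zero surface from the table we need only
check that the residues of $\Phi$ on $E$ are real and nonzero, and it is enough
to do so at one point of each orbit.

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem 1.1]
We use row $\PP$, keeping $\alpha$ general for the sake of the next proof. Write
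$\alpha=e^{-s}$ and $\beta=e^{-s-\ell}$, with $s\ge0$ and $\ell>0$. Let
$H=\zeta^{n-1}=R^k$ on the sheet where $\zeta>0$ for $0\le z\le1$. Then
\[
g\,dh=H\,\frac{(z-c)^2}{z^2}\,dz,\qquad
g^{-1}dh=H^{-1}\frac{(1-cz)^2}{z^2}\,dz,
\]
and $H=\rho\,(1-\lambda z+O(z^2))$, where
\[
\rho=e^{k\ell},\qquad \lambda=2k\bigl(\sinh(s+\ell)-\sinh s\bigr).
\]
At $z=0$ the residues of $g\,dh$, $g^{-1}dh$ and $dh$ are
$-\rho(\lambda c^2+2c)$, $(\lambda-2c)/\rho$ and $1+c^2$. So $\Res\Phi\ne0$, and
it is real exactly when the first two add up to zero:
\begin{equation}\label{per}
\lambda-2c=\rho^2(\lambda c^2+2c).
\end{equation}
Put $q=\tan(\pi/4-\theta/2)$ and choose $c=q/\rho\in(0,1)$. Then $g=-q$ at this
end, so its normal is $(-\cos\theta,0,-\sin\theta)$. As
$(1-q^2)/(2q)=\tan\theta$, equation \eqref{per} becomes
$\lambda\tan\theta=\rho+1/\rho$, that is,
\begin{equation}\label{mono}
\frac{\sinh(s+\ell)-\sinh s}{\cosh k\ell}=\frac{\cot\theta}{k}.
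\end{equation}
The logarithmic derivative of the left side in $\ell$ exceeds $1-k>0$, and that
side increases from $0$ to $\infty$. So \eqref{mono} has a unique solution
$\ell(s)$, which is continuous in $s\ge0$. With this choice all $2n$ points of
$E$, which form one orbit, are catenoid ends with the required normals. For
$s=0$ the genus is zero, and we have $\PP_0(2n,\theta)$.
\end{proof}

\begin{proof}[Proof of Theorem 1.2]
Keep $\ell=\ell(s)$ and $c=q/\rho$, and let $s>0$, so that the genus is $n-1$.
We first reduce the remaining periods to the single number
\[
\Pi(s)=\Im\int_{1}^{-1}H\,\frac{(z-c)^2}{z^2}\,dz ,
\]
where the path is $z=e^{i\varphi}$, $0\le\varphi\le\pi$, and $H(1)=1$.

Let $\Sigma_+$ be the part of $\Sigma$ over $|z|\le1$. It is connected and has
Euler characteristic $2-n$. It has $n$ boundary circles, because $R$ has winding
number zero on $|z|=1$. So it is a sphere with $n$ holes, and $r$ permutes the
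holes cyclically. On the boundary $|g|=1$ and $dh$ is imaginary, so \eqref{hor}
reads $d(x_1+ix_2)=-g\,dh$. By the symmetry $\tau$, the period of this form
around the circle through $(1,1)$ is $-2i\Pi(s)$. Moreover,
\[
x_3=c\Re(z^{-1}-z)+(1+c^2)\log|z|
\]
is single-valued and vanishes on $\partial\Sigma_+$. Hence, if $\Pi(s)=0$, then
$X$ is single-valued on $\Sigma_+\setminus E$ and extends to
$\Sigma\setminus E$ by reflection in $\{x_3=0\}$. It therefore suffices to find
a zero $s>0$ of $\Pi$.

For $0\le\varphi<\pi$ and $0\le a\le1$ let
$\delta_a=\arg(1+ae^{i\varphi})\in[0,\varphi/2]$. On our path
$H=e^{2ik(\delta_\beta-\delta_\alpha)}$. By dominated convergence, $\Pi$ is
continuous on $[0,\infty)$.

\smallskip
\emph{The sign for large $s$.} For fixed $\ell>0$ the left side of \eqref{mono}
tends to infinity with $s$, so $\ell(s)\to0$ and $c\to q$. Also
$\alpha,\beta\to0$, so $H\to1$. Therefore
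\[
\Pi(s)\longrightarrow\Im\int_1^{-1}\frac{(z-q)^2}{z^2}\,dz=-2\pi q<0 .
\]

\emph{The sign at $s=0$.} Now $H=B_{-\beta}^{-k}$, $\rho=\beta^{-k}$ and
$H'/H=-\lambda\beta/\bigl((z+\beta)(1+\beta z)\bigr)$. Put
\[
U=(z+\beta)\Bigl(1-\frac{c^2}{\beta z}\Bigr)H,\qquad\text{so that}\qquad
U'=\Bigl(1+\frac{c^2}{z^2}-\frac{\lambda(\beta z-c^2)}{z(1+\beta z)}\Bigr)H .
\]
With $K=\lambda c^2+2c>0$, subtraction and \eqref{per} give
\[
g\,dh-dU=\frac{(\lambda-2c)\beta z-K}{1+\beta z}\,H\,\frac{dz}{z}
=K\,\frac{\beta\rho^2z-1}{1+\beta z}\,H\,\frac{dz}{z}.
\]
Since $\delta_1=\varphi/2$, the argument of $H/(1+\beta z)$ is $-\psi$, where
\[
\psi=k\varphi-(2k-1)\delta_\beta\in[\varphi/2,\varphi].
\]
Also $U(1)$ is real and $H(-1)=e^{-ik\pi}$. Hence
\[
\Pi(0)=(1-\beta)\Bigl(1+\frac{c^2}{\beta}\Bigr)\sin k\pi
+K\int_0^\pi\frac{\beta\rho^2\cos(\varphi-\psi)-\cos\psi}
{|1+\beta e^{i\varphi}|}\,d\varphi .
\]
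The first term is positive. The integrand is nonnegative, because
$\beta\rho^2=\beta^{1-2k}\ge1$ and $0\le\varphi-\psi\le\varphi/2\le\psi\le\pi$.
So $\Pi(0)>0$, and $\Pi$ vanishes at some $s>0$.
\end{proof}

\begin{proof}[Proof of Theorem 1.3]
In row $\JMV$,
\[
dh=\Bigl(\frac{(1-c)^2}{(z-1)^2}-\frac cz\Bigr)dz .
\]
Over $z=1$ the values $g=\zeta$ are the $n$-th roots of unity, and
Lemma~\ref{end} applies with
\[
\kappa=(1-c)^2\Bigl(\frac{1+c}{1-c}-\frac1n\Bigr)>0 .
\]
At $\zeta=0$ and $\zeta=\infty$ we have $g=0$ and $g=\infty$. The residue of
$\Phi$ at each of these points is fixed by $r$, hence vertical, hence equal to
$\pm(0,0,nc)$. The ratio of the weights is $nc/\kappa$. It tends to $0$ as
$c\to0$ and to $\infty$ as $c\to1$, so it takes every value $w>0$.
\end{proof}

\begin{proof}[Proof of Theorems 1.4 and 1.5]
In both rows $g=z\zeta^{n-1}$, and $dh=z\,dz/(z^2-p^2)^2$ with the ends lying
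over $\pm p$. This form is exact, so Lemma~\ref{end} applies over $p$ with
$A=1/(4p)$ and
\[
\kappa=\frac1{4p^2}\Bigl(1+k\,\frac{1-b^2}{|p-b|^2}\Bigr).
\]
As $p^2=\pm1$, this is real and nonzero, and the same holds over $-p$. So both
surfaces exist for all $b\in(-1,1)$.

In row $\AW$ we have $g^n=1$ over $z=1$ and $g^n=-1$ over $z=-1$. The ratio of
the two weights is $(1+ky)/(1+k/y)$, where $y=(1+b)/(1-b)$. It takes every
positive value.

In row $\AN$ the ends form one orbit, so their weights are equal. The point
$B_b(i)=\bigl(-2b+i(1-b^2)\bigr)/(1+b^2)$ runs over the open upper half of the
unit circle. Choose $b$ so that its argument is $(\pi-\theta)/(2k)$, which lies
in $(0,\pi)$. The values of $g$ over $\pm i$ are then $e^{\pm i(\pi-\theta/2)}$
times the $n$-th roots of unity. The gaps between them are alternately $\theta$
and $2\pi/n-\theta$.
\end{proof}

\begin{remark}
\textsf{(The full symmetry group)}
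No nontrivial translation preserves one of these surfaces. So a symmetry is
determined by its linear part, which permutes the flux vectors. These vectors
are distinct. They are the vertices of a right prism over a regular $n$-gon in
Theorems 1.1 and 1.2, the vertices of a bipyramid in Theorem~1.3, and the stated
planar configurations in Theorems 1.4 and 1.5. Their symmetry group, and hence
that of the surface, is exactly $G$, except when
\begin{enumerate}
\item[1)] the prism is a square ($n=2$, $\theta=\pi/4$) or a cube ($n=4$,
$\tan\theta=1/\sqrt2$);
\item[2)] $w=1$ and $n\in\{2,4\}$ in Theorem~1.3, or $w=1$ in Theorem~1.4.
\end{enumerate}
In these cases we assert only that the group contains $G$. The statements in
\cite{Ro} must be read in the same way, since $\AW_0(2n,1)$ is identified there
with the Jorge--Meeks $2n$-oid.
\end{remark}

\begin{proof}[Proof of Theorem 1.6]
The group $G$ acts by isometries of the induced metric, so it acts on the sphere
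$\Sigma$ by conformal or anticonformal maps. The action is faithful, since the
surface is not planar.

\smallskip
\emph{Step 1: each reflection $\mu\in G$ acts anticonformally and has a fixed
point.} If $\mu$ acted conformally, it would be $u\mapsto-u$ in some coordinate.
The leading nonconstant term of $X$ at $u=0$ is $\Re(vu)$, or $\Re(v/u)$ at an
end, with $\Re v$ and $\Im v$ independent. So $\mu$ would be $-1$ on a plane,
which is false. Thus $\mu$ reverses the orientations of both $\Sigma$ and
$\R^3$, and $N\circ\mu=\mu N$. As reflections generate $G$, the map $N$ is
equivariant. If $\mu$ had no fixed point, it would pair off the points of $E$,
and also the preimages of a regular value of $N$ lying in its mirror. This
contradicts $\deg g=|E|-1$.

\smallskip
\emph{Step 2: the position of the ends.} By Step 1, $r$ acts as a M\"obius map
of order $n$. Choose a coordinate $\zeta$ in which it fixes $0$ and $\infty$.
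The normal is vertical at these two points, and $\sigma$ and $\tau$ permute
them. By equivariance of $N$, the map $\sigma$ must exchange them. Hence
$N(\infty)=-N(0)$, and $\tau$ fixes both. Since $\sigma$ has a fixed point, we
can normalize $\zeta$ so that
\[
\sigma(\zeta)=1/\bar\zeta,\qquad \tau(\zeta)=\bar\zeta,\qquad g(0)=0 .
\]
Put $t=\zeta^n$. Then $E$ is the preimage of a nonempty set $T$ invariant under
$t\mapsto\bar t$ and $t\mapsto1/t$, and each point of $T$ other than $0,\infty$
accounts for $n$ ends. We may replace $t$ by $-t$, by rotating the surface so
that another vertical mirror becomes $\{x_2=0\}$. As $|E|\le2n+1$, we may
therefore assume that $T$ is one of
\[
\{0,\infty\},\quad \{1\},\quad \{0,1,\infty\},\quad \{\beta,1/\beta\},\quad
\{1,-1\},\quad \{e^{i\varphi},e^{-i\varphi}\},
\]
where $0<\beta<1$ and $0<\varphi<\pi$.

\smallskip
\emph{Step 3: the form of the data.} The rotation $r$ preserves $dh$ and
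multiplies $g$ by a constant. If $0\notin E$, then
$\ord_0g=\ord_0dh\equiv-1 \pmod n$, and we put $m=n-1$. If $0\in E$, its flux is
vertical and nonzero, so $dh$ has a pole there. Then $\ord_0g=1$ by \eqref{ord},
and we put $m=1$. In both cases
\[
g=\zeta^mF(t),
\]
with $F$ rational and $F(0)$ finite; in the second case also $F(0)\neq0$. The
symmetries $\tau$ and $\sigma$ show that $F$ is real and $F(1/t)=1/F(t)$.
Counting the zeros of $g$ gives $|E|-1=m+n\deg F$. So $F=\pm1$ for the first two
sets $T$, and $\deg F=1$ for the other four.

The form $dh$ descends to the $t$-sphere. By \eqref{ord}, its divisor there is
the sum of the zeros and the poles of $F$, minus $2p$ for each
$p\in T\setminus\{0,\infty\}$, minus $p$ for each $p\in T\cap\{0,\infty\}$. Thus
$F$ and $T$ determine $dh$ up to a constant factor, which is real by the
symmetry $\tau$. Changing this factor, or the sign of $F$, changes the surface
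by a similarity. In particular $T=\{0,\infty\}$ gives the catenoid, and
$T=\{1\}$ gives the $n$-oid of Section~3.

\smallskip
\emph{Step 4: the four rows.} A real rational function $f$ of degree one with
$f(1/z)=1/f(z)$ is $\pm B_c$ for some real $c\ne\pm1$, or is $\pm1/z$. In each
remaining case we substitute $t=R(z)$, with $R$ taken from the table, and
disregard the sign of $F$.

If $T=\{0,1,\infty\}$, put $t=1/z$. Since $F$ is finite and nonzero at $t=0$, we
have $F=B_c(z)$. This is row $\JMV$.

If $T=\{\beta,1/\beta\}$, put $t=1/B_{-\beta}(z)$, so that the ends lie over
$z=0,\infty$. If $F=1/z$, we may take $dh=dz/z$. In the notation of the proof of
Theorem~1.1, the forms $g\,dh$ and $g^{-1}dh$ then have residues
$-\rho\lambda\ne0$ and $0$, so $\Res\Phi$ is not real. Hence $F=B_c(z)$, which
is row $\PP$ with $\alpha=1$.

In the last two cases write $F=B_{-b}(t)$, as we may because $F(0)$ is finite,
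and take $z=F$. Then $t=B_b(z)$ and $g=z\zeta^{n-1}$. If $T=\{1,-1\}$, the ends
lie over $z=\pm1$, and this is row $\AW$. Otherwise they lie over nonreal points
$p,\bar p$ of the unit circle, and $dh=z\,dz/\bigl((z-p)^2(z-\bar p)^2\bigr)$.
Their normals are horizontal, so the residue $-(p+\bar p)/(p-\bar p)^3$ of $dh$
vanishes. Thus $p=\pm i$, and this is row $\AN$.
\end{proof}

\section{Open problems}

Our argument leaves the following questions unanswered.
\begin{enumerate}
\item[1)] Does $\Pi$ have only one zero for each $n$ and $\theta$? Like the proof
in \cite{Ro}, ours gives a surface $\PP_{n-1}(2n,\theta)$ for every $\theta$,
without showing that it is unique or depends continuously on $\theta$.
\item[2)] Step 3 of the last proof describes the data of a symmetric surface of
genus zero with any number of ends, with $F$ of higher degree. For which of the
configurations proposed in Section~5 of \cite{Ro} can handles be added by an
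equally short sign computation?
\end{enumerate}

\end{document}
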